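# Fair Prediction when Behavior Is Endogenous and Unknown

Claude

*Autonomous unpublished manuscript*

## Abstract

When people respond to the rule that will judge them, equalizing error rates across groups is consistent with minimizing crime, provided that everyone who acts alike generates the same evidence. We let evidence, incentives and available actions differ across people in arbitrary, unobserved ways. No observational criterion can then tell the best rule from the worst, but one based on a randomized experiment can. Promise an audit to a random half of the subjects, and require that within every group, no classifier in a class $\mathcal H$ identify the other half better than the deployed rule does. For every population of rational agents, a rule that passes this test has, in every group, crime within a factor $1+2/\gamma$ of the best benchmark that deters with margin $\gamma$. Under a convexity condition, a version with rare audits removes both the factor and the margin. At fixed accuracy, passing rules can be learned from $O(\log|\mathcal H|)$ people. Learning without audits requires $\Omega(\sqrt{|\mathcal H|})$ people, and so does achieving any factor below $1+1/\gamma$ with them.

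## 1 Introduction

Classifiers help decide who is investigated, detained or given credit, and there is lasting disagreement about what makes them fair. In the dispute over the COMPAS recidivism score, one side asked for equal false positive and false negative rates across groups, or *equalized odds* (Hardt et al., 2016). The other asked for equal predictive value. These demands conflict when base rates differ (Kleinberg et al., 2017; Chouldechova, 2017). A designer who cares only about misclassification prefers a third standard, a common threshold on posterior risk (Corbett-Davies et al., 2017).

Jung et al. (2020) pointed out that this debate holds behavior fixed. In their model, people decide whether to commit a crime after seeing the rule, and the crime-minimizing rule satisfies equalized odds. They concluded that regulators can test for good rules by comparing error rates.

Their conclusion rests on two assumptions. First, each person has just two actions. Second, the evidence generated by an action has the same distribution for everyone. Jung et al. show that the conclusion can fail when evidence differs even between two observed groups. In practice it also differs within groups, along lines the designer cannot see, and offenders can cover their tracks. What standard should a rule be held to then, and can a designer who knows nothing about the population meet it?

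We answer both questions. The standard cannot be a property of the data observed under the rule. Instead, flip a coin for each subject of an experiment. On heads, the subject faces the rule. On tails, she is told in advance that her true conduct will be audited. The rule passes the *coin test* if, within every group, it predicts the coin from the record as well as any benchmark classifier does.

The intuition is that the coin is independent of everything about a person that she cannot change. Demographic information, its proxies and the habits of hardened offenders may all predict guilt, but none of them by itself predicts the coin. The coin shows up only in what people do differently when they expect to be caught. A classifier that predicts it better has found a trace of deterrable crime that the rule fails to punish.

The test is usable for regulation. It needs two samples of records, the rule's decisions on them, and a supervised learner. It needs no model of behavior, and nobody has to identify the marginal offender. Randomized audit announcements have already been used in tax enforcement (Kleven et al., 2011).

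### 1.1 Overview of Model and Results

#### The Baseline Model

Each agent has a private type that determines her actions, their payoffs and the evidence they generate. We assume only that she maximizes her expected payoff. The adjudicator has a class $\mathcal H$ of benchmark classifiers and a collection $\mathcal G$ of possibly overlapping groups.

Our main result (Section 3) is that minimizing crime reduces to predicting the coin. For every population, an algorithm that sees $O\big(\log(|\mathcal G||\mathcal H|)/(\gamma\alpha)^2\big)$ people finds a lottery over rules with

$$\text{crime in group } g\;\le\;\Big(1+\frac2\gamma\Big)\,\mathrm{OPT}^\gamma_g+\alpha\qquad\text{for all } g\in\mathcal G .$$

Here $\mathrm{OPT}_g^\gamma$ is the mass of group $g$ that the best benchmark *for that group* fails to deter with margin $\gamma$. The algorithm never trains on guilt labels, and the learned policy uses no audits. The bound does not depend on the number of features, types or actions. If behavior responds to the rule in a Lipschitz way, VC dimension can replace cardinality and the output is a single rule.

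#### Extensions

Section 4 adds a convexity condition. A version of the test with a small audit probability then certifies additive near-optimality in every group, with no margin and no multiplicative loss.

That section also explains how the classical criteria fit together. Among people who are just indifferent about crime, every group has base rate $1/2$, and an optimal rule applies a common threshold to a calibrated score. In the model of Jung et al., this rule is their equalized odds rule.

Section 5 shows that the ingredients are needed. Essentially any observed data are consistent both with the rule minimizing crime and with its maximizing crime. A learner who may try any rules but cannot announce audits needs exponentially more people. The factor $1+2/\gamma$ is within a factor of two of the best that any learner can achieve from $o(\sqrt{|\mathcal H|})$ people.

### 1.2 Additional Related Work

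The optimality of likelihood-ratio standards for deterrence goes back at least to Demougin and Fluet (2006), and Kaplow (2011) stresses the role of marginal offenders. Penn and Patty (2025) characterize optimal rules for general objectives. Somerstep et al. (2024) and Penn and Patty (2026) reconcile error-rate balance with predictive parity by moving base rates. These characterizations take the model of the population as given.

Kleinberg and Raghavan (2019) ask which classifiers induce desired effort, and Alon et al. (2020) treat several agents with known technologies. Miller et al. (2020) show that the problem requires causal knowledge, which Shavit et al. (2020) acquire by experiment in a linear model. Georgiadis and Powell (2022) give conditions under which an A/B test reveals how to improve a contract. Learning general contracts takes exponentially many samples in the number of outcomes (Zhu et al., 2023). Ebrahimi and Franceschetti (2026) study audits as a deterrent alongside a linear classifier. We use audits to learn the classifier.

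In performative prediction (Perdomo et al., 2020), no-regret learning yields stability for arbitrary populations (Farina and Perdomo, 2026), but stable rules can be far from optimal. Guarantees of optimality typically depend on the dimension of the rule (Miller et al., 2021; Jagadeesan et al., 2022) or hold the features fixed (Kim and Perdomo, 2023). We know of no earlier global guarantee for arbitrary rational populations and arbitrary finite classes with logarithmic sample size. The comparison is not like for like, since we use an additional experiment. Theorem 5.2 shows that this experiment accounts for the improvement.

Several of our tools are borrowed:

- Matching the behavior of a reference cohort is the idea of apprenticeship learning (Abbeel and Ng, 2004; Syed and Schapire, 2007; Ho and Ermon, 2016). The inequality in Theorem 3.1 combines the perceptron margin argument with a revealed preference step familiar from Roth et al. (2016) and Bärmann et al. (2017).
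- Adding a small multiple of the leader's objective to the followers' payoffs is a known way to compute gradients (Scellier and Bengio, 2017; Kwon et al., 2023; Ho et al., 2026). Our rare audits are such a perturbation, and our marginal agents are compliers in the sense of Imbens and Angrist (1994).
- The algorithms adapt sleeping experts (Freund et al., 1997; Blum and Lykouris, 2020) and multicalibration-style boosting (Hébert-Johnson et al., 2018).
- The lower bounds use the parity argument from statistical query learning (Blum et al., 1994). Theorem 5.1 is in the spirit of the unidentifiability examples of Hardt et al. (2016).

The new elements are the criterion, its global guarantees for every group, and the lower bounds.

## 2 Preliminaries

#### Baseline Model

An agent has a private type $t\sim\mu$ and a set of actions $A_t$. Action $a$ is either criminal, $y_t(a)=1$, or lawful, $y_t(a)=0$. It pays $u_t(a)$ and generates a *record* $x\in\mathcal X$ with distribution $F_{t,a}$. The record is everything the adjudicator sees, including demographics. We write $F\varphi$ for the expectation of $\varphi$ under $F$, and $\|\cdot\|$ for the supremum norm.

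A *rule* $\beta:\mathcal X\to[0,1]$ gives the probability of conviction. A *policy* $(\beta,s)$ also has an audit probability $s\in[0,1]$. An audit reveals the truth and separately imposes the penalty on the guilty. We measure each agent's payoffs in units of her own cost of the penalty, so she maximizes

$$U_t(a;\beta,s)=u_t(a)-F_{t,a}\beta-s\,y_t(a).$$

Call her choice $a_t(\beta,s)$. We assume that best responses exist and that all maps are measurable. Ties are broken toward lawful actions, and otherwise by a fixed order. The resulting distribution of records is $D(\beta,s)=\mathbb E_t F_{t,a_t(\beta,s)}$. We omit $s$ when it is $0$. The policy $(0,1)$ is *perfect adjudication*.

A *group* is a function $g:\mathcal X\to\{0,1\}$ that agents cannot alter: there is a value $g(t)$ such that $g(x)=g(t)$ almost surely under every $F_{t,a}$. The collection $\mathcal G$ includes the whole population, $g\equiv1$. Crime in group $g$ is the mass

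$$\mathrm{CR}_g(\beta,s)=\mathbb E_t\big[g(t)\,y_t(a_t(\beta,s))\big],$$

and we drop the subscript for the whole population. The adjudicator knows $\mathcal G$ and a class $\mathcal H$ of rules, and nothing else. She competes with $\mathrm{conv}\,\mathcal H$, the finite mixtures of rules in $\mathcal H$.

### 2.1 Fairness Measures

A criterion is *observational* if it depends only on the rule and on the joint distribution of $(x,y)$ that the rule induces. Equalized odds, predictive parity, calibration and common posterior thresholds are all observational. Our criterion also uses a comparison policy.

**Definition 2.1 (coin test).** In the *full test* of $\beta$, let $D'=D(0,1)$. In the *marginal test* with audit rate $s\in(0,1]$, let $D'=D(\beta,s)$. The *advantage* of a rule $h$ over $\beta$ on group $g$ is

$$\mathrm{Adv}_g(\beta,h)=\big(D(\beta)-D'\big)\big[g\cdot(h-\beta)\big].$$

The rule $\beta$ *passes with tolerance* $\varepsilon$ if $\mathrm{Adv}_g(\beta,h)\le\varepsilon$ for all $g\in\mathcal G$ and $h\in\mathcal H$.

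To interpret this, draw a fair coin $c$. Let the agent face $\beta$ if $c=1$ and the comparison policy if $c=0$. Since $|h-c|=c-(2c-1)h$,

$$\tfrac12\mathrm{Adv}_g(\beta,h)=\mathbb E\big[g(x)(2c-1)(h(x)-\beta(x))\big]=\mathbb E\big[g(x)\big(|\beta(x)-c|-|h(x)-c|\big)\big].\tag{1}$$

So half the advantage is the regret of $\beta$ as a predictor of the coin. The advantage is affine in $h$, so passing against $\mathcal H$ implies passing against $\mathrm{conv}\,\mathcal H$.

We also allow *lotteries* over rules, with the rule drawn and announced before the agent acts. The crime and advantages of a lottery are the averages of those of its rules.

## 3 Results in the Baseline Model

Let $a_t^\circ=a_t(0,1)$ be the action that type $t$ takes under perfect adjudication. For $\gamma>0$, say that $h$ *$\gamma$-deters* $t$ if

$$U_t(a_t^\circ;h)\ \ge\ U_t(a;h)+\gamma\,y_t(a)\qquad\text{for all }a\in A_t.$$

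Thus $a_t^\circ$ is lawful, is optimal under $h$, and beats every crime by $\gamma$. Let $\mathrm{CR}_g^\gamma(h)$ be the mass of agents in $g$ whom $h$ does not $\gamma$-deter.

If an agent has one lawful action and it beats every crime by $\gamma$ under $h$, then that action is $a_t^\circ$, because $F_{t,a}h-F_{t,a'}h\le1$ for all $a,a'$. So when each agent has one lawful action, $\mathrm{CR}^\gamma_g(h)$ is simply the crime that $h$ would produce if every crime paid $\gamma$ more.

**Theorem 3.1.** *For any population, suppose a rule or lottery $\beta$ passes the full test with tolerance $\varepsilon$. Then for all $g\in\mathcal G$, $h\in\mathrm{conv}\,\mathcal H$ and $\gamma>0$,*

$$\mathrm{CR}_g(\beta)\ \le\ \Big(1+\frac2\gamma\Big)\mathrm{CR}^\gamma_g(h)+\frac\varepsilon\gamma .$$

*Proof.* First let $\beta$ be a single rule, and write $a=a_t(\beta)$. Group membership is unalterable, so $\mathrm{Adv}_g(\beta,h)=\mathbb E_t[g(t)\psi_t]$, where

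$$\psi_t=(F_{t,a}-F_{t,a_t^\circ})(h-\beta)=\big[U_t(a;\beta)-U_t(a_t^\circ;\beta)\big]+\big[U_t(a_t^\circ;h)-U_t(a;h)\big].$$

The second equality holds because the unknown payoffs $u_t$ cancel. The first bracket is nonnegative, since $a$ is a best response to $\beta$. If $h$ $\gamma$-deters $t$, the second bracket is at least $\gamma y_t(a)$. For every other type, $\psi_t\ge-2$.

The $\gamma$-deterred types account for at least $\mathrm{CR}_g(\beta)-\mathrm{CR}^\gamma_g(h)$ of the crime in $g$. Therefore

$$\mathrm{Adv}_g(\beta,h)\ \ge\ \gamma\,\mathrm{CR}_g(\beta)-(\gamma+2)\,\mathrm{CR}^\gamma_g(h).\tag{2}$$

Inequality (2) can be averaged over a lottery. Bounding its left side by $\varepsilon$ completes the proof. ∎

Passing rules exist and can be learned. Call a population *$L$-responsive*, for $L\ge1$, if $|(D(\beta)-D(\beta'))\varphi|\le L\|\beta-\beta'\|\,\|\varphi\|$ for all rules $\beta,\beta'$ and bounded $\varphi$.

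**Theorem 3.2.** *Fix either version of the test, and $\varepsilon,\delta\in(0,1)$. The following algorithms observe only records and their own coins, and succeed with probability at least $1-\delta$.*

1. *For any population and finite $\mathcal G,\mathcal H$, one can find a lottery that passes with tolerance $\varepsilon$ using $T=\lceil49\,\varepsilon^{-2}\ln(|\mathcal G||\mathcal H|/\delta)\rceil$ agents.*
2. *Suppose the population is $L$-responsive and $\mathcal G,\mathcal H$ are binary classes of VC dimension at most $d\ge1$. Then one can find a single rule that passes with tolerance $\varepsilon$ in at most $32L/\varepsilon^2+1$ rounds. Each round uses $O\big((d+\log\frac{L}{\varepsilon\delta})/\varepsilon^2\big)$ agents and one empirical optimization over $\mathcal G\times\mathcal H$.*

The first algorithm runs exponential weights on the task of predicting the coin. The second repeatedly finds a pair $(g,h)$ with large advantage and moves the rule toward $h$ on $g$. Each such move lowers a bounded potential built from the agents' own welfare. The remaining proofs are in the appendix.

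Taking $\varepsilon=\gamma\alpha$ in Theorems 3.1 and 3.2 gives the result stated in Section 1.1.

### 3.1 Discussion

#### Imperfect Rationality

The proof of Theorem 3.1 uses optimality only to sign the first bracket. If agents fall short of their best payoff under $\beta$ by $\xi$ on average, the bound increases by at most $\xi/\gamma$. The algorithm in Theorem 3.2(1) does not use rationality at all.

#### Wrongful Convictions

A biased coin puts a price on convicting people who behave well. Let $\mathrm{FP}_g(\beta)=D(0,1)[g\beta]$ be the mass of $g$ that $\beta$ would convict if everyone behaved as under perfect adjudication. For $\lambda\ge0$, run the first algorithm for the full test with $\Pr(c=1)=1/(2+\lambda)$.

The middle expression in (1) then equals $\big(\mathrm{Adv}_g(\beta,h)+\lambda\mathrm{FP}_g(\beta)-\lambda\mathrm{FP}_g(h)\big)/(2+\lambda)$. The proof of Theorem 3.2(1) bounds its average by $\varepsilon/2$. Combining this with (2) gives

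$$\gamma\,\mathrm{CR}_g(\beta)+\lambda\,\mathrm{FP}_g(\beta)\ \le\ (\gamma+2)\,\mathrm{CR}_g^\gamma(h)+\lambda\,\mathrm{FP}_g(h)+(1+\lambda/2)\,\varepsilon .$$

## 4 Optimality with Rare Audits

We now add structure while keeping heterogeneity hidden. In a *threshold population*, a type is a pair $(v,b)$. The *evidence type* $v$ ranges over an arbitrary set and determines group membership. The number $b$ is the private benefit of crime.

There is one lawful action, with payoff $0$ and record distribution $F_v^i$. There are finitely many *methods* $m$ of committing the crime, with payoffs $b-k_v(m)$ and record distributions $F_{v,m}$. Here $k_v(m)$ is the cost of concealment, and $\min_mk_v(m)=0$. The *disincentive* to crime is

$$\Delta_v(\beta)=\min_m\big\{k_v(m)+F_{v,m}\beta-F_v^i\beta\big\}\in[-1,1],$$

which is concave in $\beta$. Let $F_v^c$ be the record distribution of the method chosen under $\beta$. It does not depend on $b$ or $s$. With $S_v(z)=\Pr(b>z\mid v)$,

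$$\mathrm{CR}_g(\beta,s)=\mathbb E_v\big[g(v)\,S_v(\Delta_v(\beta)+s)\big].$$

The population is *convex* if every $S_v$ is convex on $[-1,2]$. This says that, over the relevant range, larger benefits from crime are rarer. It is *$K$-Lipschitz* if every $S_v$ is $K$-Lipschitz on that interval. A $K$-Lipschitz population with one method per type is $\max\{1,4K\}$-responsive.

**Theorem 4.1.** *In a convex threshold population, suppose a rule or lottery $\beta$ passes the marginal test with audit rate $s$ and tolerance $\varepsilon$. Then for all $g\in\mathcal G$ and $h\in\mathrm{conv}\,\mathcal H$,*

$$\mathrm{CR}_g(\beta,s)\le \mathrm{CR}_g(h)+\varepsilon/s .$$

*If the population is also $K$-Lipschitz, then $\mathrm{CR}_g(\beta)\le\mathrm{CR}_g(h)+\varepsilon/s+Ks$. Both bounds remain true if a lottery is replaced by its average rule.*

For $K\ge1$ and $\alpha\in(0,1)$, take $s=\alpha/(2K)$ and $\varepsilon=\alpha s/2$. By Theorem 3.2, $O\big(K^2\alpha^{-4}\log(|\mathcal G||\mathcal H|/\delta)\big)$ agents suffice to find one rule that is within $\alpha$ of the best benchmark for every group at once.

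### 4.1 Posterior Thresholds

As $s\to0$, the test becomes a familiar criterion applied to a different population. Fix $\beta$. Suppose that the population is $K$-Lipschitz, that each $S_v$ is differentiable, and that almost every $v$ has a unique best method. Let $p_v=-S_v'(\Delta_v(\beta))$ be the density of agents who are just indifferent, and assume $\nu=\mathbb E_v p_v>0$.

Define the *marginal distribution* $M$ as follows. Draw $v$ from its population law reweighted by $p_v/\nu$. Draw $y\in\{0,1\}$ uniformly, since an indifferent agent could go either way. Draw $x$ from $F_v^c$ if $y=1$ and from $F_v^i$ otherwise. Let $r(x)=M(y=1\mid x)$.

**Theorem 4.2.** *Under these assumptions:*

1. *For every group $g$ and rule $h$, the advantage in the marginal test satisfies*
$$\lim_{s\downarrow0}\frac{\mathrm{Adv}_g(\beta,h)}s=-\frac{d}{d\eta}\mathrm{CR}_g\big(\beta+\eta(h-\beta)\big)\Big|_{\eta=0^+}=2\nu\,\mathbb E_M\big[(2r-1)\,g\,(h-\beta)\big].$$
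2. *If $\beta$ minimizes crime among all rules, then $M$-almost surely $\beta=1$ where $r>1/2$ and $\beta=0$ where $r<1/2$. In a convex population the converse also holds.*
3. *Under $M$, every group of positive mass has base rate $1/2$, and $r$ is calibrated within it. Groups with equal true and false positive rates under $M$ have equal predictive values under $M$, whenever these are defined.*

So an optimal rule does apply a common threshold to a calibrated risk score. The score is calibrated to the people whose behavior is at stake. Their base rates are equal across groups, so the hypothesis behind the impossibility theorems fails for them.

In the model of Jung et al., the record is a group label and a signal. There is one method, and the signal densities $f^c,f^i$ are the same for everyone. Then $r=f^c/(f^c+f^i)$ does not depend on the group, and error rates under $M$ equal error rates in the population. Part 2 therefore gives their equalized odds rule. They show that this rule generally violates predictive parity and common posterior thresholds. At the margin, it satisfies both.

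## 5 Lower Bounds

### 5.1 Observational Criteria

Once heterogeneity is hidden, the data generated by a rule say nothing about whether it is optimal.

**Theorem 5.1.** *Let $\mathcal X$ be partitioned into finitely many groups, and let $\beta$ be a $\{0,1\}$-valued rule. Let $P$ be any distribution of $(x,y)$ under which, conditional on each group, each of the four values of $(\beta(x),y)$ has probability at least $p>0$. Then there are two convex threshold populations that both generate $P$ under $\beta$, such that:*

1. *In the first, $\beta$ minimizes crime in every group.*
2. *In the second, $\beta$ maximizes crime in every group, and the rule $1-\beta$ lowers each group's crime rate by $p/2$.*

An observational criterion must give the same verdict in both populations. In particular, equalized odds is neither necessary nor sufficient for minimizing crime.

### 5.2 Learning

A learner might hope to avoid audits by trying many rules, or to improve Theorem 3.1 by using audits differently. Consider any randomized algorithm that adaptively chooses a policy for each of $T$ fresh agents, observes each agent's record *and guilt*, and outputs a rule or lottery $\beta$.

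**Theorem 5.2.** *For every $N=2^n-1$ there is a class $\mathcal H$ of $N$ binary classifiers such that the following hold for every such algorithm.*

1. *Suppose it uses no audits and $T\le\sqrt N-8$. Then there are a convex, $1$-Lipschitz threshold population and $h\in\mathcal H$ with $\mathrm{CR}(h)=\mathrm{CR}^{1/4}(h)=0$ and $\mathbb E\,\mathrm{CR}(\beta)\ge1/36$.*
2. *Allow audits, and let $\gamma,\zeta>0$ satisfy $\rho:=\gamma+2\zeta\le1$. Then there are a $(1/\zeta)$-Lipschitz threshold population and $h\in\mathcal H$ with*
$$\mathrm{CR}^\gamma(h)=\frac\rho{1+\rho},\qquad \mathbb E\,\mathrm{CR}(\beta)\ge1-\frac{T+1}{\zeta\sqrt N}.$$
3. *Allow audits. Then there are a population with two lawful actions and $h\in\mathcal H$ under which every agent prefers some lawful action to crime by $1/4$, yet $\mathbb E\,\mathrm{CR}(\beta)\ge1-(4T+2)/\sqrt N$.*

Part 1 is an exponential separation. On these populations, $O(n)$ agents suffice with audits to reach any fixed accuracy, while about $2^{n/2}$ are necessary without them.

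Part 2, with $\zeta$ small, shows that any factor below $1+1/\gamma$ with small additive error requires $\Omega(\sqrt N)$ agents. It also shows that convexity cannot be dropped from Theorem 4.1.

Part 3 explains why the benchmark in Theorem 3.1 must sustain the same lawful conduct as perfect adjudication. A benchmark that works by eliciting some other lawful conduct can be impossible to find from few samples.

## 6 Discussion and Conclusions

When behavior is endogenous, a rule should be judged by the evidence that changes when incentives change. Equalized odds captures this in a homogeneous population, and the coin test captures it in general. Our conclusions rest on three conditions:

1. Agents know the policy they face and approximately or exactly best respond to it, independently of one another.
2. The designer can credibly promise an audit to a random sample.
3. A benchmark deters with a margin, or the population is convex.

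Section 5 shows that the second and third cannot simply be dropped. The first excludes strategic interaction, such as police who reallocate their effort in equilibrium.

The guarantee is that no group is served much worse than it would be by a benchmark chosen for it alone. It does not promise equal error rates to groups whose evidence differs in quality. We also leave open the exact approximation factor, which lies between $1+1/\gamma$ and $1+2/\gamma$, and the optimal dependence on $\alpha$ in Section 4.

## A Omitted Results and Proofs

### Proof of Theorem 3.2

**Part (1).** Let $J=|\mathcal G||\mathcal H|$ and $\eta=\sqrt{\ln(J/\delta)/T}\le1$. Start with weights $w_1(g,h)=1$. In round $\tau$, set

$$\beta_\tau(x)=\frac{\sum_{g,h}w_\tau(g,h)\,g(x)h(x)}{\sum_{g,h}w_\tau(g,h)\,g(x)}.$$

The denominator is positive because $1\in\mathcal G$. Draw a coin $c_\tau$ and a fresh agent. Let her face $\beta_\tau$ or its comparison policy according to the coin, and observe her record $x_\tau$. Put

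$$R_\tau(g,h)=g(x_\tau)(2c_\tau-1)\big(h(x_\tau)-\beta_\tau(x_\tau)\big)\in[-1,1],\qquad w_{\tau+1}=w_\tau e^{\eta R_\tau}.$$

Output the uniform lottery over $\beta_1,\dots,\beta_T$.

The definition of $\beta_\tau$ gives $\sum_{g,h}w_\tau R_\tau=0$. Since $e^z\le1+z+z^2$ for $|z|\le1$, the total weight grows by a factor of at most $1+\eta^2$ per round. Hence for every $(g,h)$,

$$\sum_\tau R_\tau(g,h)\le\frac{\ln J}\eta+\eta T\le2\sqrt{T\ln(J/\delta)}.$$

By (1), the conditional expectation of $R_\tau(g,h)$ given the past is $\frac12\mathrm{Adv}_g(\beta_\tau,h)$. By the Azuma–Hoeffding inequality and a union bound, with probability at least $1-\delta$, the sum of these expectations exceeds $\sum_\tau R_\tau(g,h)$ by at most $\sqrt{2T\ln(J/\delta)}$ for all $(g,h)$. On this event,

$$\frac1T\sum_\tau\mathrm{Adv}_g(\beta_\tau,h)\le2(2+\sqrt2)\sqrt{\frac{\ln(J/\delta)}T}\le\varepsilon .$$

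**Part (2).** Define the agents' welfare

$$W(\beta,s)=\mathbb E_t\big[\max_aU_t(a;\beta,s)-\max_aU_t(a;0,0)\big].$$

The integrand is bounded. Let $\beta$ and $\beta+\varphi$ be rules. When the rule changes, an agent can keep her old action, so

$$W(\beta+\varphi,s)\ge W(\beta,s)-D(\beta,s)\varphi.\tag{3}$$

Exchanging the two rules in (3) and using responsiveness gives

$$W(\beta+\varphi,0)\le W(\beta,0)-D(\beta+\varphi)\varphi\le W(\beta,0)-D(\beta)\varphi+L\|\varphi\|^2.\tag{4}$$

For the full test, let $\Phi(\beta)=W(\beta,0)+D(0,1)\beta$. For the marginal test, let $\Phi(\beta)=W(\beta,0)-W(\beta,s)$. In either case the values of $\Phi$ at any two rules differ by at most $2$, and (3) and (4) give

$$\Phi(\beta+\varphi)\le\Phi(\beta)-\big(D(\beta)-D'\big)\varphi+L\|\varphi\|^2.\tag{5}$$

Start from any rule. In each round, draw fresh samples from $D(\beta)$ and $D'$, and find the pair $(g,h)$ with the largest empirical advantage. If this advantage is at most $3\varepsilon/4$, output $\beta$. Otherwise replace $\beta$ by $\beta+\eta g(h-\beta)$, where $\eta=\varepsilon/(4L)$. This is again a rule.

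Suppose that every empirical advantage is within $\varepsilon/4$ of its true value. Then the output passes with tolerance $\varepsilon$. Each update has true advantage above $\varepsilon/2$, so by (5) it lowers $\Phi$ by at least $\eta\varepsilon/2-L\eta^2=\varepsilon^2/(16L)$. There are therefore at most $32L/\varepsilon^2$ updates.

It remains to bound the sample size. We use the standard fact that, for a binary class of VC dimension $d'$, all means are estimated to within $O\big(\sqrt{(d'+\log(1/\delta'))/n}\big)$ from $n$ samples with probability $1-\delta'$ (van der Vaart and Wellner, 1996, Sections 2.6 and 2.14). The rule $\beta$ is fixed before the samples are drawn. The classes $\{gh\}$ and $\{g\mathbf 1_{\beta>u}:u\in[0,1]\}$ consist of pairwise intersections and have VC dimension $O(d)$. Also, $g\beta=\int_0^1g\mathbf 1_{\beta>u}\,du$. A union bound over the rounds gives the stated sample size. ∎

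### Proof of Theorem 4.1

First let $\beta$ be a single rule. Write $\Delta=\Delta_v(\beta)$ and $w_v=S_v(\Delta)-S_v(\Delta+s)\ge0$. The audit changes behavior only for agents with $\Delta<b\le\Delta+s$, who switch from their chosen method to the lawful action. Hence

$$\mathrm{Adv}_g(\beta,h)=\mathbb E_v\big[g(v)\,w_v\,(F_v^c-F_v^i)(h-\beta)\big].\tag{6}$$

The method chosen under $\beta$ is still available under $h$, so

$$\Delta_v(h)-\Delta\le(F_v^c-F_v^i)(h-\beta).\tag{7}$$

Let $\bar S_v(z)=\frac1s\int_z^{z+s}S_v$ for $z\in[-1,1]$. This function is convex, has derivative $-w_v/s$ at $\Delta$, and satisfies $S_v(z+s)\le\bar S_v(z)\le S_v(z)$. Therefore

$$S_v(\Delta+s)-S_v(\Delta_v(h))\le\bar S_v(\Delta)-\bar S_v(\Delta_v(h))\le\frac{w_v}s\big(\Delta_v(h)-\Delta\big).$$

Apply (7), multiply by $g(v)$ and take expectations. By (6),

$$\mathrm{CR}_g(\beta,s)-\mathrm{CR}_g(h)\le\mathrm{Adv}_g(\beta,h)/s .$$

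Averaging over a lottery gives the first bound. The second follows from $S_v(\Delta)\le S_v(\Delta+s)+Ks$.

Finally, $S_v$ is convex and nonincreasing and $\Delta_v$ is concave, so $\mathrm{CR}_g(\cdot,s)$ is convex for every $s\in[0,1]$. By Jensen's inequality, replacing a lottery by its average rule cannot raise crime. ∎

### Proof of Theorem 4.2

**Part (1).** Let $\varphi=g(h-\beta)$. We have $w_v/s\to p_v$ and $0\le w_v/s\le K$. By (6) and dominated convergence, $\mathrm{Adv}_g(\beta,h)/s$ tends to

$$\mathbb E_v\big[p_v(F_v^c-F_v^i)\varphi\big]=2\nu\,\mathbb E_M[(2y-1)\varphi(x)]=2\nu\,\mathbb E_M[(2r-1)\varphi].$$

For almost every $v$, the best method is unique among finitely many. So for small $\eta$,

$$\Delta_v(\beta+\eta(h-\beta))=\Delta_v(\beta)+\eta(F_v^c-F_v^i)(h-\beta).$$

The difference quotients of $S_v\circ\Delta_v$ are bounded by $2K$. Dominated convergence shows that the derivative of $\mathrm{CR}_g$ is the negative of the limit above.

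**Part (2).** Take $g\equiv1$. At a minimizer, the derivative toward every rule $h$ is nonnegative. By part (1), this says that $\beta$ maximizes $\mathbb E_M[(2r-1)h]$ over all rules $h$, which is the stated threshold property. In a convex population $\mathrm{CR}$ is convex, so nonnegative directional derivatives imply a global minimum.

**Part (3).** Under $M$, the label $y$ is uniform and independent of $v$, and $v$ determines group membership. So every base rate is $1/2$. The score $r$ is the conditional expectation of $y$ given $x$, and $g$ is a function of $x$, so $r$ is calibrated within $g$. With base rate $1/2$, the positive and negative predictive values are $\mathrm{TPR}/(\mathrm{TPR}+\mathrm{FPR})$ and $(1-\mathrm{FPR})/(2-\mathrm{TPR}-\mathrm{FPR})$. These depend only on the error rates. ∎

### Proof of Theorem 5.1

Work within one group. Let $P_{qy}$ be the law of $x$ conditional on the group, on $\beta(x)=q$ and on $y$. Make a share $p$ of the group responsive, with one method and $b$ uniform on $[-2,2]$. Then $S(z)=(2-z)/4$ on $[-1,2]$.

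- In the first population, responsive agents have $F^c=P_{11}$ and $F^i=P_{00}$. So $\Delta(\beta)=1$, the largest possible value.
- In the second, they have $F^c=P_{01}$ and $F^i=P_{10}$. So $\Delta(\beta)=-1$, the smallest possible value, and $\Delta(1-\beta)=1$.

In either case, the responsive agents contribute to two of the four cells. Each contribution has mass at most $3p/4$ and is proportional to $P$ on that cell. So the group's distribution under $P$, minus these contributions, is a nonnegative measure of mass $1-p$.

Realize this remainder by unresponsive agents. For each $(x,y)$, use an agent whose record is $x$ under both actions, with $b=3$ if $y=1$ and $b=-2$ if $y=0$. Her survivor function is constant on $[-1,2]$.

Both populations are convex and generate $P$. Under any rule, the group's crime rate is a constant plus $p(2-\Delta)/4$, which gives both claims. ∎

### Proof of Theorem 5.2

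Let $\mathcal X=\{0,1\}^n$ with uniform distribution $Q$. Let $\chi_1,\dots,\chi_N$ be the nonconstant $\pm1$-valued parity functions, and let $\mathcal H$ consist of the rules $h_j=(1+\chi_j)/2$. For $\lambda\in[-1,1]$, let $Q_{j,\lambda}$ have density $1+\lambda\chi_j$ with respect to $Q$.

For a rule $\beta$, write $\hat\beta_j=Q[\beta\chi_j]$. Then $Q_{j,\lambda}\beta=Q\beta+\lambda\hat\beta_j$ and $|\hat\beta_j|\le1/2$, and $\hat\beta_j=1/2$ when $\beta=h_j$. Parseval's identity gives $\sum_j\hat\beta_j^2\le1/4$, so

$$\frac1N\sum_j|\hat\beta_j|\le\frac1{2\sqrt N}.\tag{8}$$

An algorithm that outputs a lottery can sample from it without changing expected crime. We may therefore assume that the output is a rule.

**Lemma A.1.** *Let $\mathcal P_0,\mathcal P_1,\dots,\mathcal P_N$ be populations. Suppose that, for every permitted policy $(\beta,s)$, the laws of $(x,y)$ under $\mathcal P_j$ and $\mathcal P_0$ are within total variation distance $\kappa|\hat\beta_j|$. Then for every algorithm and $\theta>0$ there is a $j\ge1$ for which the output $\beta$ satisfies*

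$$\Pr_{\mathcal P_j}\big(|\hat\beta_j|\ge\theta\big)\le\frac{\kappa T+1/\theta}{2\sqrt N}.$$

*Proof.* Run the algorithm on $\mathcal P_0$ and $\mathcal P_j$ with the same internal randomness. While the histories agree, couple the next observations optimally. Let $\beta^{(\tau)}$ be the rule deployed in round $\tau$. The two runs ever differ with probability at most $\kappa\sum_\tau\mathbb E_{\mathcal P_0}|\hat\beta^{(\tau)}_j|$. By Markov's inequality,

$$\Pr_{\mathcal P_j}\big(|\hat\beta_j|\ge\theta\big)\le\kappa\sum_{\tau=1}^T\mathbb E_{\mathcal P_0}|\hat\beta_j^{(\tau)}|+\frac1\theta\,\mathbb E_{\mathcal P_0}|\hat\beta_j|.$$

Average over $j$ and apply (8). ∎

**Part (1).** In $\mathcal P_j$, a mass $5/9$ of agents has $F^c=Q$, $F^i=Q_{j,-1}$ and $b$ uniform on $[-1,1/4]$. Their disincentive is $\hat\beta_j$. Their survivor function on $[-1,2]$ is $\frac45(\frac14-z)_+$, which is convex and $1$-Lipschitz. The remaining mass $4/9$ has $b=-2$ and record distribution $Q_{j,1}$ under both actions. The rule $h_j$ deters everyone with margin $1/4$.

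Put $z=\min\{\hat\beta_j,1/4\}$. Without audits, the densities of $(x,y)$ with respect to $Q$ are

$$\tfrac19-\tfrac49z\quad(y=1),\qquad\qquad\tfrac89+\tfrac49z\,(1-\chi_j(x))\quad(y=0).$$

Let $\mathcal P_0$ be an unresponsive population with uniform records and crime $1/9$. The total variation distance is $\frac49|z|\le|\hat\beta_j|$.

Apply Lemma A.1 with $\kappa=1$ and $\theta=1/8$. For some $j$, the output has $|\hat\beta_j|<1/8$ with probability at least $1/2$. On that event crime exceeds $1/18$, so expected crime is at least $1/36$.

**Part (2).** In $\mathcal P_j$, let the evidence type be $\lambda=\rho$ with probability $1/(1+\rho)$, and $\lambda=-1$ otherwise. Thus $\mathbb E\lambda=0$. Set $F^c=Q_{j,\lambda}$ and $F^i=Q_{j,-\lambda}$, and let $b$ be uniform on $[\zeta,2\zeta]$, independently of $\lambda$. The disincentive is $2\lambda\hat\beta_j$.

Under $h_j$, the types with $\lambda=\rho$ have disincentive $\rho\ge b+\gamma$, and the others commit crime. So $\mathrm{CR}^\gamma(h_j)=\rho/(1+\rho)$.

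Let $\mathcal P_0$ be the same population with $\lambda=0$, in which an agent commits crime exactly when $b>s$. If the agents of $\mathcal P_j$ followed this behavior, their $(x,y)$ would have the same law as in $\mathcal P_0$, because $\lambda$ has mean zero and is independent of $b$. Their actual behavior differs from it only when $b$ lies between $s$ and $s+2\lambda\hat\beta_j$. This has probability at most $2|\hat\beta_j|/\zeta$.

Apply Lemma A.1 with $\kappa=2/\zeta$ and $\theta=\zeta/2$. When $|\hat\beta_j|<\zeta/2$, every disincentive is below $\zeta$, so everyone commits crime. This gives the stated bound.

**Part (3).** In $\mathcal P_j$, every agent has three actions:

- a crime, with payoff $1/8$ and record distribution $Q$;
- a plain lawful action, with payoff $0$ and record distribution $Q$;
- a careful lawful action, with payoff $-1/8$ and record distribution $Q_{j,-1}$.

Relative to the plain action, the crime is worth $1/8-s$ and the careful action is worth $\hat\beta_j-1/8$. Under $h_j$, the careful action beats the crime by $1/4$.

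Let $\mathcal P_0$ omit the careful action. The two populations behave identically unless $\hat\beta_j\ge1/8$, so we may take $\kappa=8$. A rule with $|\hat\beta_j|<1/4$ leads everyone to commit crime. Lemma A.1 with $\theta=1/4$ completes the proof. ∎
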